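\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\liem}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Higher connectedness for $\Sp(2p,2q)$-Higgs bundles]
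{Higher connectedness of the moduli of $\Sp(2p,2q)$-Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact connectivity of the space of representations of a
closed surface group of genus $g\geq2$ in $\Sp(2p,2q)$, relative to the
representations in a maximal compact subgroup. For $p\leq q$ it is
$(4p-2)g+1$, except that it is $6g-1$ for $p=2$ and $19$ for $(p,g)=(3,2)$.
The proof uses Morse theory on the singular moduli space of framed Higgs
bundles. For large genus we also treat the other simple Lie groups with
simply connected complexification.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact Riemann surface $X$ of genus $g\geq2$, with fundamental group
$\pi$, and a real semisimple Lie group $G$ with maximal compact subgroup $H$.
Garc\'ia-Prada and Oliveira \cite{GO} proved that the moduli space of
$G$-Higgs bundles over $X$ is connected for $G=\Sp(2p,2q)$, where
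$H=\Sp(2p)\times\Sp(2q)$. They showed that the Higgs field vanishes at each
local minimum of the Hitchin function, so that every representation of $\pi$
in $G$ deforms into $H$. In other words, the pair
\[
\big(\Hom(\pi,G),\Hom(\pi,H)\big)
\]
is $0$-connected. Recall that a pair $(A,B)$ is \emph{$k$-connected} if $B$
meets every path component of $A$ and $\pi_j(A,B)=0$ for $1\leq j\leq k$.

We find the largest such $k$, for all $p$, $q$ and $g$. Put
\[
c(p,g)=\begin{cases}
3g&\text{if }p=2,\\
10&\text{if }(p,g)=(3,2),\\
(2p-1)g+1&\text{otherwise.}
\end{cases}
\]

\begin{theorem*}
Let $G=\Sp(2p,2q)$ with $1\leq p\leq q$, and let $c=c(p,g)$. The pair
$(\Hom(\pi,G),\Hom(\pi,H))$ is $(2c-1)$-connected, and its relative homotopy
group in degree $2c$ is infinite.
\end{theorem*}

The proof also shows that the space of flat $G$-connections on $X$ is
$(2c-1)$-connected, which is false for $H$. This determines the homotopy
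groups and the equivariant cohomology of $\Hom(\pi,G)$ in degrees below $2c$
(Theorem \ref{thm:flat}). We do not claim that the range in this second
statement is optimal.

The method goes back to Hitchin \cite{Hi1,Hi2}. Bradlow, Garc\'ia-Prada and
Gothen \cite{BGG} used lower bounds for Morse indices to compute higher
homotopy groups of the moduli spaces for $\mathrm{GL}(n,\CC)$ and
$\mathrm U(p,q)$, under a coprimality condition which makes these spaces
smooth. Singular representation spaces were studied for $\mathrm{SL}(2,\CC)$
in \cite{DWW} and for $\mathrm U(2,1)$ in \cite{WW}. For $\Sp(2p,2q)$ there is
no coprime case, and we need the exact minimum of the index.

We deal with the singularities by combining Kirwan's stratification \cite{Ki}
with Braden's hyperbolic localization theorem \cite{Br}. At a fixed point of
the $\CC^*$-action, the descending directions form either a vector space or a
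cone cut out by obstructions. In the first case we bound the dimension by a
convexity argument which reduces the question to sums of uniformizing Higgs
bundles. This step is in the spirit of the Arakelov--Milnor inequality of
\cite{BCGT} and of wall-crossing for chains \cite{BGGH}. In the second case an
obstruction gives a duality on part of the deformation complex, and this
forces the cone to be large.

For large genus the method applies to other groups. Let $\kappa$ be the least
dimension of a flag variety $H^\CC/P$ with $P\neq H^\CC$, and let $c(H)$ be
the codimension of the unstable locus in the stack of $H^\CC$-bundles.

\begin{theorem*}
Let $G$ be $\SU^*(2n)$ with $n\geq3$, $\Spin(1,n)$ with $n\geq5$,
$F_4^{-20}$, $E_6^{-26}$, or a simply connected complex simple group, and let
$r$ be its real rank. If $g\geq\kappa+r+3$, then
$(\Hom(\pi,G),\Hom(\pi,H))$ is $(2c(H)-1)$-connected and not
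$2c(H)$-connected.
\end{theorem*}

We leave smaller genus open for these groups. Every remaining non-compact
simple group with simply connected complexification is Hermitian or has a
magical $\mathfrak{sl}_2$-triple. The pair is then not even $0$-connected,
because of the Toledo invariant or of the components found in \cite{BCGGO}.

Connectedness was also proved for $\mathrm U^*(2n)$ in \cite{GO2}, and was
studied for $\Sp(2p,2p)$ through spectral data in \cite{Sch}. For free groups
the situation is different: the character variety of $G$ deformation retracts
onto that of $H$ \cite{CFLO}.

\section{$\Sp(2p,2q)$-Higgs bundles}

Throughout, $G$ is one of the groups in the two theorems above, so $H$ and
$G^\CC$ are simply connected. We write $\lieg=\lieh\oplus\liem$ for the
\emph{complexified} Cartan decomposition and $K$ for the canonical bundle
of $X$.

A \emph{$G$-Higgs bundle} is a pair $(E,\varphi)$, with $E$ a holomorphic
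$H^\CC$-bundle and $\varphi\in H^0(E(\liem)\otimes K)$. It is semistable if
and only if the Higgs vector bundle attached to one faithful representation of
$G^\CC$ is semistable, and then this holds for every representation
\cite{GGM,Si}. Semistable Higgs vector bundles of degree zero form an abelian
category, closed under extensions, in which morphisms have constant rank.

For $G=\Sp(2p,2q)$, always with $p\leq q$, the bundle $E$ amounts to an
orthogonal sum $(F,\Omega)=V\oplus W$ of symplectic bundles of ranks $2p$ and
$2q$. The field $\varphi$ is skew for $\Omega$ and interchanges $V$ and $W$.
We have
\[
E(\lieg)=S^2F,\qquad E(\lieh)=S^2V\oplus S^2W,\qquad E(\liem)=V\otimes W .
\]

A \emph{graded Higgs bundle} is a Higgs vector bundle
$U=\bigoplus_{k\in\mathbb Q}(U_k^+\oplus U_k^-)$ whose field maps $U_k^\pm$ to
$U_{k+1}^\mp\otimes K$. We call $k$ the \emph{weight}, and $U^+$ and $U^-$ the
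\emph{even} and \emph{odd} parts. Set
\[
h_k(U)=-\chi(U_k^+)+\chi(U^-_{k+1}\otimes K),\qquad I(U)=\sum_{k>0}h_k(U).
\]

\begin{definition}
A \emph{Hodge bundle} is a semistable $G$-Higgs bundle with a reduction to the
centralizer of a rational cocharacter of $H^\CC$, such that
$\varphi\in H^0(E(\liem_1)\otimes K)$ for the resulting grading
$\lieg=\bigoplus(\lieh_k\oplus\liem_k)$. Its \emph{index} is
$I=I(E(\lieg))$, where $\lieh$ is even and $\liem$ is odd.
\end{definition}

At a stable and simple point, $2I$ is the Morse index of the Hitchin function
\cite{Hi2}. For $\Sp(2p,2q)$, a Hodge bundle makes $F$ a graded Higgs bundle
with $F^+=V$ and $F^-=W$, and $\Omega$ identifies $F_{-k}^\pm$ with
$(F_k^\pm)^*$.

The first part of the next lemma is a weak form of \cite[Lemma 3.11]{BGG}.

\begin{lemma}\label{lem:positive}
Let $U$ be a semistable graded Higgs bundle of degree zero. Then
$h_k(U)\geq0$ for all $k$. The underlying vector bundle is semistable if and
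only if every $U_k^\pm$ has degree zero.
\end{lemma}
\begin{proof}
Write the kernel and cokernel of $U_k^+\to U_{k+1}^-\otimes K$ as $A$ and
$B\otimes K$. Then $A$ is a Higgs subsheaf of $U$ and $B$ is a Higgs quotient,
so $\deg A\leq0\leq\deg B$. Hence $h_k(U)=-\chi(A)+\chi(B\otimes K)\geq0$.

If all the degrees vanish, the $U_{\geq k}$ are Higgs subbundles of degree
zero. So each $U_k$, with zero field, is semistable. The converse is clear.
\end{proof}

\section{Moduli spaces}

\subsection{Framed Higgs bundles and representations}

Let $R$ be the fine moduli scheme of semistable $G$-Higgs bundles with a frame
at a fixed point $x_0\in X$. It is the fixed locus, in Simpson's
representation space for $G^\CC$ \cite[\S9]{Si}, of the involution
$(E,\varphi)\mapsto(\theta E,-\theta\varphi)$, where $\theta$ is the Cartan
involution. The group $H^\CC$ changes the frame and $\CC^*$ scales $\varphi$.
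The closed $H^\CC$-orbits are the polystable ones, and the good quotient is
the moduli space $\M$. The latter carries a $\CC^*$-linearized ample line
bundle. Since the Hitchin map is proper, $\lim_{t\to0}t\cdot x$ exists for
every $x\in\M$.

Let $R^\circ\subset R$ be the open set where $E$ is semistable, and let
$R_H\subset R^\circ$ be the locus $\varphi=0$. Scaling $\varphi$ is a
deformation retraction of $R^\circ$ onto $R_H$.

\begin{proposition}\label{prop:compare}
The pairs $(\Hom(\pi,G),\Hom(\pi,H))$ and $(R,R^\circ)$ are weakly homotopy
equivalent.
\end{proposition}
\begin{proof}
Let $\mathcal Y\subset R$ consist of the polystable objects whose frame lies
in the $H$-reduction given by some harmonic metric. By \cite[\S7]{Si},
holonomy embeds $\mathcal Y$ topologically in $\Hom(\pi,G)$, and $\mathcal Y$
is proper over both moduli spaces.

Let $\mathcal X$ be either $R$ with its $H^\CC$-action or $\Hom(\pi,G)$ with
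its $G$-action. By existence and uniqueness of harmonic metrics \cite{GGM},
$\mathcal Y$ meets only closed orbits in $\mathcal X$, and meets each in one
$H$-orbit. Moreover $H_y$ is a maximal compact subgroup of the stabilizer of
$y\in\mathcal Y$.

There is an $H$-equivariant deformation retraction $\rho$ of $\mathcal X$,
along orbit closures, onto the Kempf--Ness set $\mathcal K$, which also
consists of one $H$-orbit in each closed orbit. See \cite{RS} for
$\Hom(\pi,G)$, and \cite{Ki,Le} for $R$, embedded as in \S\ref{sec:morse}.
The map $\rho:\mathcal Y\to\mathcal K$ is continuous, proper and bijective on
$H$-orbits. The inclusion $H_y\subset H_{\rho(y)}$ is an equality, by
maximality of $H_y$. So $\rho|_{\mathcal Y}$ is a homeomorphism, and
$\mathcal Y\subset\mathcal X$ is a homotopy equivalence. The same argument for
the group $H$ applies to $\mathcal Y\cap R_H=\Hom(\pi,H)\subset R_H$.
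\end{proof}

\subsection{The Atiyah--Bott stratification}\label{sec:AB}

Let $\A$ be the affine space of holomorphic structures on $X\times H^\CC$.
It is stratified by Harder--Narasimhan type $\nu$. The strata are connected,
of codimension $\sum_{\alpha(\nu)>0}(\alpha(\nu)+g-1)$, the sum being over the
roots \cite{AB}. Let $c=c(H)$ be the least codimension of an unstable stratum.
By transversality (compare \cite{DU}), $(\A,\A^{ss})$ is $(2c-1)$-connected.
The group $\pi_{2c}(\A,\A^{ss})=\pi_{2c-1}(\A^{ss})$ is free abelian, with a
basis given by one small \emph{transversal disc} for each stratum of
codimension $c$.

Let $\widetilde R\to R$ be the principal $\Map_*(X,H^\CC)$-bundle of smooth
trivializations extending the frame. It maps to $\A$, and the preimage of
$\A^{ss}$ is the part lying over $R^\circ$. The part lying over $R_H$ is
$\A^{ss}$ itself. The group $\Map_*(X,H^\CC)$ is connected because $H$ is
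$2$-connected. Therefore $R_H$ and $R^\circ$ are connected and simply
connected. We also get a homomorphism
$\pi_{2c}(R,R^\circ)\to\pi_{2c}(\A,\A^{ss})$, which gives the following.

\begin{lemma}\label{lem:disc}
If a transversal disc lifts to $\widetilde R$, then $\pi_{2c}(R,R^\circ)$ is
infinite.\qed
\end{lemma}

Take a symplectic bundle of rank $2m$ whose Harder--Narasimhan filtration has
positive part $A$, of rank $a$ and degree $d\geq1$. Its stratum has
codimension at least
\begin{equation}\label{eq:delta}
\delta_m(a,d)=\tfrac12a(4m-3a+1)(g-1)+(2m-a+1)d,
\end{equation}
with equality exactly when $A$ is semistable. This is concave in $a$, so its
minimum is $\min\{\delta_m(1,1),\delta_m(m,1)\}=c(m,g)$. As $c(m,g)$ is
strictly increasing in $m$, we get $c(\Sp(2p)\times\Sp(2q))=c(p,g)$. Formula
\eqref{eq:delta} also gives
\begin{equation}\label{eq:c}
c(p,g)\leq(g-1)\,c(p,2)\leq(4p-1)(g-1).
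\end{equation}

\subsection{Deformation theory}\label{sec:def}

Let $z\in R$ and let $C^\bullet$ be the complex
$\ad\varphi:E(\lieh)\to E(\liem)\otimes K$. By \cite{BR,Si} there is an exact
sequence
\[
0\to\HH^0(C^\bullet)\to\lieh\to T_zR\to\HH^1(C^\bullet)\to0,
\]
and the formal neighbourhood of $z$ is the zero scheme of a formal map
$T_zR\to\HH^2(C^\bullet)$ without linear term. This map can be chosen
equivariant for any torus fixing $z$.

For a Hodge bundle, $C^\bullet$ is the sum of the complexes
$C_k^\bullet:E(\lieh_k)\to E(\liem_{k+1})\otimes K$. Write $\HH^i_k$ for their
hypercohomology and $h_k=h_k(E(\lieg))=-\chi(C_k^\bullet)$. By Serre duality,
\[
(\HH^2_k)^*=\{\xi\in H^0(E(\liem_{-1-k}))\mid[\varphi,\xi]=0\}.
\]

\begin{definition}\label{def:b}
A Hodge bundle is \emph{obstructed} if $\HH^2_\tau\neq0$ for some $\tau>0$.
In that case take the largest such $\tau$, choose
$0\neq\xi\in(\HH^2_\tau)^*$, and set
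\[
Q=E(\lieg)/\ker(\ad\xi),\qquad b(E,\varphi)=-2\chi(Q^+).
\]
For an unobstructed Hodge bundle set $b(E,\varphi)=2I$.
\end{definition}

\section{The $\CC^*$-action and the indices of its fixed points}

\subsection{Morse theory on the framed moduli space}\label{sec:morse}

Let $\Gamma=H^\CC\times\CC^*$. Cover $\M$ by affine open sets
$\{f_i\neq0\}$, with $f_i$ homogeneous sections of a power of the ample
bundle. Since $R\to\M$ is affine, we obtain a $\Gamma$-equivariant embedding
of $R$ in the projective space $\PP$ of a $\Gamma$-module, such that $R$ is
closed in an open set $O$ which is a union of non-vanishing loci of
$H^\CC$-invariant sections. Twisting by a character, we assume that all
$\CC^*$-weights of the module are positive.

Give cocharacters $(\lambda,s)$ of $\Gamma$ the squared norm
$\varepsilon|\lambda|^2+s^2$, with $\varepsilon>0$ small and rational.
Kirwan's stratification \cite[\S12]{Ki} writes $\PP$ as a finite union of
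strata $\Gamma\times_{P_\beta}Y_\beta^{ss}$, which can be ordered so that the
initial unions are open. Here $P_\beta$ is the parabolic subgroup of a
cocharacter $\beta$, the \emph{centre} $Z_\beta^{ss}$ is open in the fixed
locus of $\beta$, and $Y_\beta^{ss}$ is the set of $x$ with
$\lim_{t\to0}\beta(t)x\in Z_\beta^{ss}$. The $\CC^*$-component of each $\beta$
is positive.

\begin{lemma}\label{lem:strata}
Let $x\in R\cap Y_\beta^{ss}$ and $z=\lim_{t\to0}\beta(t)x$. Then $z$ lies in
$R$ and is a Hodge bundle, and $x\in R^\circ$ if and only if $z\in R^\circ$.
Moreover $R^\circ\cap Z_\beta^{ss}$ is open and closed in
$R\cap Z_\beta^{ss}$.
\end{lemma}
\begin{proof}
The norm of the label of the stratum of $x$ is the largest distance from $0$
to the convex hull of the weights of a translate of $x$. If $x$ is
$H^\CC$-semistable, each hull meets the axis of $\CC^*$-weights, so this norm
is at most the largest $\CC^*$-weight. Otherwise it is at least
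$C/\sqrt\varepsilon$ for a constant $C>0$, because there are finitely many
hulls. So for small $\varepsilon$ the $H^\CC$-semistable locus is a union of
strata, and it contains $z$. The image of $z$ in $\PP/\!/H^\CC$ is
$\lim t\cdot[x]\in\M$. Hence $z\in O$, and so $z\in R$.

Framed objects have no automorphisms. The fact that $\beta$ fixes $z$
therefore gives an action of $\CC^*$ on the bundle which scales $\varphi$,
that is, a Hodge structure.

If $z\in R^\circ$ then $x\in R^\circ$, by openness. If $x\in R^\circ$ then
$\lim t\cdot[x]$ has zero Higgs field. So the orbit closure of $z$ meets
$R_H$, and $z\in R^\circ$. The last claim follows from Lemma
\ref{lem:positive}, since degrees are locally constant.
\end{proof}

At $z$, the cocharacter $\beta$ acts on the weight $k$ parts of $\lieh$ and
$T_zR$ by a positive multiple of $-k$. So the repelling directions are those
with $k>0$, and $\dim\Gamma/P_\beta=\dim\lieh_{>0}$.

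\begin{proposition}\label{prop:morse}
Let $c\geq2$, and suppose that $b(E,\varphi)\geq2c$ for every Hodge bundle
with $E$ unstable. Then $(R,R^\circ)$ is $(2c-1)$-connected.
\end{proposition}
\begin{proof}
Fix $\beta$. Let $S$, $Y$ and $Z$ be the intersections of $R\setminus R^\circ$
with the stratum, with $Y_\beta^{ss}$ and with $Z_\beta^{ss}$. For $z\in Z$
let $R_z^-$ be the scheme of points of $R$ tending to $z$ as $t\to\infty$.

\emph{Step 1: the repelling set.}
The repelling set of $z$ in $\PP$ is a vector space $\mathbb A$, on which
$\beta$ has weights of one sign, and $R_z^-$ is closed in it. The stabilizer
of $z$ lies in $P_\beta$. So $\lieh_{>0}$ injects into $T_z\mathbb A$, and
$\HH^0_k=0$ for $k>0$. Choose a graded complement $\mathbb A'$ to the image.
The action map $\exp(\lieh_{>0})\times\mathbb A'\to\mathbb A$ is
$\CC^*$-equivariant and \'etale at the origin, hence an isomorphism. Thus
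\begin{equation}\label{eq:slice}
R_z^-\cong\lieh_{>0}\times\N,\qquad \N=R_z^-\cap\mathbb A'.
\end{equation}
Removing a vector space factor does not change the minimal relations of a
graded ring. By \S\ref{sec:def}, $\N$ is therefore cut out in
$\bigoplus_{k>0}\HH^1_k$ by homogeneous polynomials without linear terms, at
most $\dim\HH^2_k$ of them of each weight $k>0$.

\emph{Step 2: $H^j_c(\N)=0$ for $j<b(E,\varphi)$, over any field.}
In the unobstructed case $\N=\CC^I$ and this is clear.

In the obstructed case the coordinates of weight at least $\tau$ occur in no
equation, so they split off as a vector space factor. A subset of $\CC^n$
defined by $m$ equations has $H_c^j=0$ for $j<n-m$, because its complement is
covered by $m$ smooth affine open sets. Hence $H_c^j(\N)=0$ for
\[
j<2\sum_{k\geq\tau}\dim\HH^1_k+\sum_{0<k<\tau}\dim\HH^1_k
-\sum_{k>0}\dim\HH^2_k .
\]
The right side is at least $\sum_k\omega(k)h_k$, where $\omega(k)$ is $0$ for
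$k\leq0$, $1$ for $0<k<\tau$, and $2$ for $k\geq\tau$.

Now $\ad\xi$ is an endomorphism of the Higgs bundle $E(\lieg)$. Its kernel is
therefore semistable of degree zero, and $h_k\geq h_k(Q)$ by Lemma
\ref{lem:positive}. The form $\langle\xi,[u,v]\rangle$ is non-degenerate on
$Q$ and identifies $Q^-_{k+1}$ with $(Q^+_{\tau-k})^*$. So
$h_k(Q)=-\chi(Q_k^+)-\chi(Q^+_{\tau-k})$. Since $\omega(k)+\omega(\tau-k)=2$
for every $k$,
\[
\sum_k\omega(k)h_k\geq\sum_k\omega(k)h_k(Q)=-2\chi(Q^+)=b(E,\varphi).
\]

\emph{Step 3: local cohomology along $S$.}
Let $\Bbbk$ be the constant sheaf on $R$ with coefficients in a field. Let
$i_S$ and $i_Y$ be the inclusions in $R$, and $\ell:Y\to Z$ the limit map.
Braden's theorem \cite[Theorem 1]{Br}, applied on the smooth variety $O$ to
the direct image of $\Bbbk$, says that
\[
(R\ell_*\,i_Y^!\Bbbk)_z\cong R\Gamma_c(R_z^-,\Bbbk).
\]
Locally over $\Gamma/P_\beta$, the space $S$ is a product with fibre $Y$, and
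$i_S^!\Bbbk$ is pulled back from $Y$. Hence
$i_Y^!\Bbbk=(i_S^!\Bbbk)|_Y[-2\dim\lieh_{>0}]$. By \eqref{eq:slice}, the
direct image of $i_S^!\Bbbk$ under $S\to\Gamma\times_{P_\beta}Z$ has stalks
$R\Gamma_c(\N,\Bbbk)$. By Step 2 these lie in degrees $\geq2c$.

Let $\mathcal L$ be any local system of vector spaces on $R$. The action of
$\beta$ contracts $Y$ onto $Z$, so $\mathcal L$ is constant on the preimages
in $S$ of small open subsets of $\Gamma\times_{P_\beta}Z$. By
constructibility, replacing $\Bbbk$ by $\mathcal L$ tensors the above stalks
with a fibre of $\mathcal L$. Therefore $H^j(S,i_S^!\mathcal L)=0$ for $j<2c$.

\emph{Step 4: conclusion.}
Adding the sets $S$ to $R^\circ$ one at a time gives
$H^j(R,R^\circ;\mathcal L)=0$ for $j<2c$. Since $R^\circ$ is connected and
simply connected, the cases $j=0,1$ show that $R$ is connected and that every
local system on $R$ is constant. Taking the regular representation gives
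$\pi_1R=1$. Taking constant coefficients in all prime fields gives
$H_j(R,R^\circ;\mathbb Z)=0$ for $j<2c$. The relative Hurewicz theorem
finishes the proof.
\end{proof}

In the rest of this section $G=\Sp(2p,2q)$.

\subsection{The degrees of a Hodge bundle}

A \emph{string} of length $l$ is a graded Higgs bundle
$L_u\oplus L_{u+1}\oplus\dots\oplus L_v$ of degree zero, made of $l=v-u+1$
line bundles of alternating parity, whose field gives isomorphisms
$L_k\cong L_{k+1}\otimes K$. Thus $\deg L_k=(g-1)(u+v-2k)$. We call $L_v$ its
\emph{top} and $(u+v)/2$ its \emph{midpoint}. For a string $S$ put
$\widehat S=S\oplus S^*$.

\begin{lemma}\label{lem:convex}
For a Hodge bundle, the vector $(\deg F_k^\pm)$ is a convex combination of the
degree vectors of sums $\bigoplus_i\widehat S_i$ having the same ranks
$\rk F_k^\pm$.
\end{lemma}
\begin{proof}
We prove a more general statement, for parabolic bundles. We regard a
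parabolic bundle as a vector space over $\CC(X)$ with a diagonalizable real
valuation $v_x$ at each $x\in X$, almost all of which come from a fixed vector
bundle. Its degree is the sum of the valuations of a generator of the
determinant. Subspaces, quotients and duals inherit this structure, and the
degree is additive. The degrees of subspaces form a discrete set which is
bounded above.

A \emph{linear object} is a direct sum $F=\bigoplus F_k^\pm$ of parabolic
bundles, of total degree zero, with maps
$\varphi:F_k^\pm\to F_{k+1}^\mp\otimes K$ which do not decrease valuations.
Its \emph{test subspaces} are the non-zero proper graded $\varphi$-invariant
subspaces. A \emph{symplectic object} has in addition a symplectic form for
which $\varphi$ is skew and which identifies the parabolic bundles
$F_{-k}^\pm$ and $(F_k^\pm)^*$. Its test subspaces are required to be
isotropic. An object is semistable if all test subspaces have degree $\leq0$.

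We prove, by induction on the rank, the lemma for semistable symplectic
objects together with its analogue, with sums $\bigoplus S_i$, for semistable
linear objects. Suppose that a test subspace $A$ has degree zero. In the
linear case we apply the induction hypothesis to $A$ and $F/A$. In the
symplectic case we apply it to $A$ and $A^\perp/A$, and use
$F/A^\perp\cong A^*$. So we may assume that all test subspaces have negative
degree.

Suppose that a linear object splits over $\CC(X)$ as a sum $A\oplus A'$ of
test subspaces. At a general point $x$ the valuation $v_x$ splits accordingly.
Add $t/\rk A$ to it on $A$, and subtract $t/\rk A'$ on $A'$. This gives a
family of objects whose degree vectors are affine in $t\in\mathbb R$. The
maximal degree of a test subspace is continuous in $t$, is negative at $0$,
and tends to $+\infty$ as $t\to\pm\infty$. So it vanishes at some $t_-<0$ and
some $t_+>0$. The claim holds at $t_\pm$ by the previous paragraph, and hence
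at $t=0$.

A similar family exists for every non-zero symplectic object. Trivialize $K$
over $\CC(X)$ and let $l$ be the order of nilpotency of $\varphi$. Choose
homogeneous $e,e'$ with $\Omega(\varphi^{l-1}e,e')\neq0$, and let $A,A'$ be
the invariant subspaces which they generate. These are isotropic, since
$\Omega(e,\varphi^je)$ vanishes by parity for odd $j$ and by skew-symmetry for
even $j$. They are in perfect duality, since the matrix
$\Omega(\varphi^ie,\varphi^je')$ is anti-triangular with non-zero
anti-diagonal. At a general point, shift the valuation by $t$ on $A$, by $-t$
on $A'$ and by $0$ on $(A\oplus A')^\perp$. Then argue as before.

There remain the linear objects which do not split. By the graded Jordan
normal form, such an object is a chain of $l$ lines joined by non-zero maps.
Let $D_j$ be the sum of the degrees of the first $j$ lines. Then $D_0=D_l=0$,
and for $0<j<l$,
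\[
D_j\geq0,\qquad 2D_j-D_{j-1}-D_{j+1}\leq2g-2 .
\]
These inequalities define a compact polytope in $\mathbb R^{l-1}$. The two
inequalities with the same $j$ cannot both be equalities. So at a vertex
exactly one of them is an equality for each $j$. Cutting the chain where
$D_j=0$ exhibits the vertex as the degree vector of a sum of strings.
\end{proof}

\subsection{The minimal index}

Put $J=I/(g-1)$. This is additive, and depends only on ranks and degrees. For
a string $S$ of length $l$ with even top $L_v$ we have $h_v(S)=l(g-1)$. By
Lemma \ref{lem:positive},
\begin{equation}\label{eq:top}
J(S)\geq0,\quad\text{and}\quad
J(S)\geq l\ \text{ if the top is even and has positive weight.}
\end{equation}
Let $T$ be a string of length $l'\leq l$. By the Clebsch--Gordan rule,
$S\otimes T$ is a sum of strings $U_0,\dots,U_{l'-1}$ with a common midpoint.
The length of $U_t$ is $l+l'-1-2t$, the top of $U_0$ is the product of the
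tops, and the parities of the tops alternate with $t$. For $T=S$, the
symmetric square $S^2S$ is the sum of the $U_t$ with $t$ even.

\begin{lemma}\label{lem:strings}
Let $F=\bigoplus_i\widehat S_i$, with $\rk F^+=2p$ and $\rk F^-=2q$. If some
$S_i$ has length at least $2$, then $J(S^2F)\geq c(p,2)$.
\end{lemma}
\begin{proof}
We apply \eqref{eq:top} to the summands of
$S^2F=\bigoplus_iS^2\widehat S_i\oplus
\bigoplus_{i<j}\widehat S_i\otimes\widehat S_j$.
Let $S=S_1$ have maximal length $l$. Replacing it by its dual, assume that its
midpoint is $\geq0$. Call a line \emph{marked} if it has the same parity as
the top of $S$, and let $m_T$ be the number of marked lines in a string $T$.
Then $m=\sum m_{S_i}$ is $p$ or $q$, so it suffices to prove
$J(S^2F)\geq c(m,2)$.

The summand $S^2S$ contributes at least $2l-1$. If $l$ is odd, so does
$S\otimes S^*$. In both cases
\begin{equation}\label{eq:self}
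J(S^2\widehat S)\geq4m_S-1 .
\end{equation}
Let $T$ be another of the $S_i$, of length $l'$. The four summands of
$\widehat S\otimes\widehat T$ form two dual pairs, and each pair has a member
with midpoint $\geq0$.

\emph{Case $l\geq3$.} We claim that $J(\widehat S\otimes\widehat T)\geq4m_T$.
If $l=3$ and both ends of $T$ are marked, then $U_0$ has even top in all four
summands. This gives $2(l'+2)\geq4m_T$. Suppose we are not in this situation.
If $l'\geq2$, one of $U_0$ and $U_1$ has even top in each summand, which gives
$2(l+l'-3)\geq4m_T$. If $T$ is a single marked line, then $l\geq4$, and one of
$S\otimes T$ and $S\otimes T^*$ contributes $l$. If $T$ is an unmarked line,
then $m_T=0$. This proves the claim, and with \eqref{eq:self} we get
$J(S^2F)\geq4m-1\geq c(m,2)$.

\emph{Case $l=2$.} Besides $S$ there are $m-1$ strings $T$ with $m_T=1$. For
these, $J(\widehat S\otimes\widehat T)+J(S^2\widehat T)$ is at least
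\begin{itemize}
\item $3+3$, if $T$ has length $2$;
\item $4+0$, if $T$ is a line of weight zero;
\item $2+1$, if $T$ is a line of non-zero weight.
\end{itemize}
Let $n$ be the number of strings of the third kind. Two marked lines $T,T'$
whose weights are not both zero have
$J(\widehat T\otimes\widehat T')\geq1$. Hence
\[
J(S^2F)\geq3+4(m-1-n)+3n+\tbinom n2=4m-1+\tfrac12n(n-3),
\]
and the right side can be increased by $1$ if $0<n<m-1$. So
$J(S^2F)\geq4m-1$ unless $n=m-1\in\{1,2\}$. In those two cases
$J(S^2F)\geq4m-2=c(m,2)$.
\end{proof}

\begin{proposition}\label{prop:index}
A Hodge bundle with $E$ unstable has $I\geq c(p,g)$.
\end{proposition}
\begin{proof}
Let $\lambda,\mu\geq0$ be the highest weights of $V$ and $W$. By Lemma
\ref{lem:positive}, some $F_k^\pm$ has non-zero degree. So $\varphi\neq0$, and
hence $\lambda+\mu\geq1$.

Suppose that $\lambda+\mu>1$. For fixed ranks, $I$ is an affine function of
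the degrees. By Lemma \ref{lem:convex} we may replace $F$ by
$\bigoplus\widehat S_i$. If some string has length at least $2$, we conclude
by Lemma \ref{lem:strings} and \eqref{eq:c}. Otherwise all degrees vanish and
$J=\dim\lieh_{>0}+\dim\liem_{>1}$. If $\lambda,\mu>0$, this is at least
$(2p-1)+(2q-1)+1$. If $\mu=0$, then $V_\lambda\otimes W$ has weight greater
than $1$, and it is at least $(2p-1)+2q$. The case $\lambda=0$ is symmetric.
So $J\geq4p-1$, and \eqref{eq:c} applies again.

Suppose that $\lambda+\mu=1$. Then $\liem_{>1}=0$ and
\[
I=-\chi\big((S^2V)_{>0}\big)-\chi\big((S^2W)_{>0}\big).
\]
If $\lambda=0$, the first term is zero. Let $\lambda>0$. Each $V_k$ with
$|k|<\lambda$ is a direct summand of the Higgs bundle $F$, and so has degree
zero. The bundle $V_\lambda$ is killed by $\varphi$, so it has degree
$-d\leq0$. If $a$ is its rank, then $(S^2V)_{>0}$ has degree $-(2p-a+1)d$ and
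rank at least $a(4p-3a+1)/2$. So the first term is at least $\delta_p(a,d)$.
The same reasoning applies to $W$. Since $d\geq1$ for at least one of $V$ and
$W$, we get $I\geq c(p,g)$.
\end{proof}

\subsection{Obstructed Hodge bundles}

\begin{proposition}\label{prop:obstructed}
An obstructed Hodge bundle has $b(E,\varphi)\geq(8p-2)(g-1)\geq2c(p,g)$.
\end{proposition}
\begin{proof}
View $\xi$ as an odd endomorphism of the Higgs bundle $F$. Then $\xi^3$ is
again a section of $E(\liem)$ commuting with $\varphi$, so $\xi^3=0$ by the
maximality of $\tau$. For $j=1,2,3$ let
\[
B_j=\ker\xi^j/(\ker\xi^{j-1}+\xi\ker\xi^{j+1}),\qquad r_j=\rk B_j .
\]
These are semistable graded Higgs bundles of degree zero, with non-degenerate
forms $\Omega(\cdot,\xi^{j-1}\cdot)$. For $j=1,3$ the form makes $B_j^+$ and
$B_j^-$ symplectic. For $j=2$ it makes them dual to each other. So every $r_j$
is even. If $m=\min\{\rk B_1^+,\rk B_1^-\}$, then
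\begin{equation}\label{eq:ranks}
2p\leq m+r_2+2r_3 .
\end{equation}

Pass to the associated graded of the monodromy filtration of $\xi$. This does
not change the ranks and degrees of $Q^\pm$. So we may assume that
$F=\bigoplus B_j\otimes\CC^j$, with $\xi$ acting by odd Jordan blocks. On
\[
\CC^1\otimes\CC^3,\quad S^2\CC^2,\quad\CC^2\otimes\CC^3,\quad
S^2\CC^3,\quad\Lambda^2\CC^3
\]
the quotient by the kernel of $\xi$ has dimension $2,2,4,4,2$ respectively,
and is half even and half odd. The corresponding summands of $Q^+$ are thus
sums of copies of $B_1\otimes B_3$, $S^2B_2$, $B_2\otimes B_3$, $S^2B_3$ and
$\Lambda^2B_3$, all of degree zero. The only other summand of $Q$ is a copy of
$B_1\otimes B_2$. Hence
\begin{gather*}
2\rk Q^+=r_1r_2+2r_1r_3+r_2(r_2+1)+4r_2r_3+r_3(3r_3+1),\\
|\deg Q^+|=(r_1-2m)\,|\deg B_2^+| .
\end{gather*}
Summing $h_k(B_2)\geq0$ over $k$, for both choices of parity, gives
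$2|\deg B_2^+|\leq(g-1)r_2$. Therefore
\[
\frac{b(E,\varphi)}{g-1}\geq2mr_2+4mr_3+r_2(r_2+1)+r_3(3r_3+1)+4r_2r_3 .
\]
The numbers $r_2$ and $r_3$ are even and not both zero. So the first two terms
add up to at least $4m$. Also $r_2(r_2+1)\geq4r_2-2$ and
$r_3(3r_3+1)\geq8r_3-2$, and the $-2$ is not needed when the rank in question
is zero. If both ranks are non-zero, the last term is at least $16$. The total
is thus at least $4(m+r_2+2r_3)-2$, and we conclude by \eqref{eq:ranks} and
\eqref{eq:c}.
\end{proof}

\section{Connectivity of the spaces of representations}

\subsection{The group $\Sp(2p,2q)$}

\begin{lemma}\label{lem:lift}
Every stratum of $\A$ of codimension $c(p,g)$ has a transversal disc which
lifts to $\widetilde R$.
\end{lemma}
\begin{proof}
By \S\ref{sec:AB}, after exchanging $V$ and $W$ if necessary when $p=q$, on
such a stratum $W$ is semistable and the positive part of $V$ is stable of
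degree $1$ and of some rank $a$.

Choose line bundles $L$ and $M$ of degrees $1$ and $-1$ with a non-zero map
$L\to M\otimes K$. This is possible because $2g-4\geq0$. Choose non-split
extensions
\[
0\to A'\to A\to L\to0,\qquad 0\to M\to W'\to M^{-1}\to0,
\]
with $A'$ stable of rank $a-1$ and degree zero; take $A=L$ if $a=1$. A proper
subbundle of positive degree in $A$ or $W'$ would split the extension. So $A$
is stable and $W'$ is semistable. Set
\[
V=V_{-1}\oplus V_0\oplus V_1=A\oplus\mathcal O^{2p-2a}\oplus A^*,\qquad
W=W_0=W'\oplus\mathcal O^{2q-2},
\]
and let $\varphi$ be given by $A\to L\to M\otimes K\subset W\otimes K$ and its
adjoint.

The subbundles $A'\subset A\oplus M$ are isotropic and invariant. Together
with their orthogonals they filter $F$. The quotients are $A'$, the Higgs
bundle $L\to M\otimes K$, the duals of these two, and a trivial Higgs bundle.
All are semistable of degree zero, so $(E,\varphi)$ is semistable.

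The normal space to the stratum at $E$ is $H^1(E(\lieh_{>0}))$. A transversal
disc is given by the operators $\bar\partial_E+\eta$, with $\eta$ a small
harmonic $(0,1)$-form with values in $E(\lieh_{>0})$. Since $\liem_{>1}=0$, we
have $[\eta,\varphi]=0$. So $\varphi$ remains holomorphic on the disc, and the
pair remains semistable by openness.
\end{proof}

\begin{theorem}\label{thm:main}
Let $g\geq2$, $1\leq p\leq q$, $G=\Sp(2p,2q)$ and $c=c(p,g)$. The pair
$(\Hom(\pi,G),\Hom(\pi,H))$ is $(2c-1)$-connected, and its relative homotopy
group in degree $2c$ is infinite.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:compare} we may work with $(R,R^\circ)$. Propositions
\ref{prop:index} and \ref{prop:obstructed} verify the hypothesis of
Proposition \ref{prop:morse}, which gives the first claim. The second follows
from Lemmas \ref{lem:disc} and \ref{lem:lift}.
\end{proof}

\begin{theorem}\label{thm:flat}
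With the same notation, the space of flat connections on $X\times G$ is
$(2c-1)$-connected. For $1\leq j\leq2c-1$,
\[
\pi_j\Hom(\pi,G)\cong\pi_j(H)^{2g}\oplus\pi_{j+1}(H).
\]
The $H$-equivariant Poincar\'e series of $\Hom(\pi,G)$ is congruent modulo
$t^{2c}$ to $P_p(t)P_q(t)$, where
\[
P_m(t)=\prod_{i=1}^m\frac{(1+t^{4i-1})^{2g}}{(1-t^{4i-2})(1-t^{4i})}.
\]
\end{theorem}
\begin{proof}
The flat connections form a principal $\Map_*(X,G)$-bundle over
$\Hom(\pi,G)$. Over $\mathcal Y$, this bundle and $\widetilde R$ are induced
from the same $\Map_*(X,H)$-bundle. So the two total spaces are weakly
equivalent.

By Theorem \ref{thm:main}, $\pi_j(\A^{ss})\to\pi_j(\widetilde R)$ is onto for
$j\leq2c-1$. The source vanishes for $j<2c-1$. For $j=2c-1$ it is generated by
the boundaries of the transversal discs, and these become trivial in
$\widetilde R$ by Lemma \ref{lem:lift}. So $\widetilde R$ is
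$(2c-1)$-connected.

It follows that $R\to B\Map_*(X,H)\simeq\Map_*(X,BH)$ is $2c$-connected, and
so is the map from the Borel construction of $R$ to $B\Map(X,H)$. The formula
for $\pi_j$ holds because the suspension of $X$ is homotopy equivalent to a
wedge of spheres. The Poincar\'e series of $B\Map(X,H)$ is $P_pP_q$ by
\cite{AB}.
\end{proof}

\subsection{The other simple groups}

Now let $G$ be as in the second theorem of the introduction. The
$H^\CC$-module $\liem$ is irreducible. The closure of any orbit in
$\PP(\liem)$ contains the highest weight line, so every non-zero orbit in
$\liem$ has dimension at least $\kappa+1$. The nilpotent cone of $\liem$ is
defined by $r$ invariants and consists of finitely many orbits \cite{KR}.

Let $s\neq0$ be a nilpotent section of $E(\liem)$, generically in the orbit
$\mathbb O$ of an element $e$. Take an $\mathfrak{sl}_2$-triple $(e,h,f)$ with
$h\in\lieh$, and denote the eigenspaces of $h$ by $\lieh(i)$ and $\liem(i)$.
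The Jacobson--Morozov filtration of $s$ extends over $X$. It reduces $E$ to
the parabolic subgroup with Lie algebra $\lieh(\geq0)$, and $s$ is a section
of $E(\liem(\geq2))$. We have $[\lieh(\geq0),e]=\liem(\geq2)$ and
$\dim\mathbb O=\dim\lieh(>0)+\dim\liem(\geq2)$. Put
\begin{align*}
\gamma(s)&=-\chi\big(E(\lieh/\lieh(\geq0))\big)-\chi\big(E(\liem(\geq2))\big)\\
&=(g-1)\dim\mathbb O+\deg E(\lieh(>0))-\deg E(\liem(\geq2)).
\end{align*}

\begin{lemma}\label{lem:gamma}
We have $\gamma(s)\geq(\kappa+1)(g-1)$.
\end{lemma}
\begin{proof}
We show that $\Delta=\deg E(\lieh(>0))-\deg E(\liem(\geq2))$ is non-negative.
For any representation $\mathbb V$ of $G^\CC$ and any $i>0$, the map
$s^i:E(\mathbb V(-i))\to E(\mathbb V(i))$ between graded pieces is generically
bijective. So $\deg E(\mathbb V(i))\geq0$.

If $G$ is complex, then $\liem\cong\lieh$ and
$\Delta=\frac12\deg E(\lieg(1))\geq0$. If $G=\SU^*(2n)$, with standard
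representation $\mathbb V$, then $\lieh=S^2\mathbb V$ and
$\liem\oplus\CC=\Lambda^2\mathbb V$. This gives
$\Delta=2\deg E(\mathbb V(>0))+\frac12\deg E(\lieg(1))\geq0$.

The group $\Spin(1,n)$ has one non-zero nilpotent orbit in $\liem$, and
$F_4^{-20}$ and $E_6^{-26}$ have two each \cite{Dj}. In all five cases the
parabolic subgroup is maximal, so the degree of an associated bundle is a
fixed non-negative multiple of the trace of $h$. The traces of $h$ on
$\lieh(>0)$ and $\liem(\geq2)$ are $(2n-4,2)$ for $\Spin(1,n)$, $(16,2)$ and
$(28,16)$ for $F_4^{-20}$, and $(22,2)$ and $(44,20)$ for $E_6^{-26}$. Hence
$\Delta\geq0$.
\end{proof}

Let $\Bun$ be the stack of $H^\CC$-bundles, and put
$D=(g-1)\dim G+\dim H$. By \S\ref{sec:def}, every component of $R$ has
dimension at least $D$. Where $H^0(E(\liem))=0$, the Higgs fields form a
vector bundle over $\Bun$. There $R\to\Bun$ is smooth and $R$ has
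dimension~$D$.

\begin{lemma}\label{lem:jump}
The locus in $R$ where $H^0(E(\liem))\neq0$ has dimension at most
$D-(\kappa+1)(g-1)+r$.
\end{lemma}
\begin{proof}
Put $D'=\dim\Bun-(\kappa+1)(g-1)$. Pairs $(E,s)$ with a given generic
nilpotent orbit have deformation complex
$E(\lieh(\geq0))\to E(\liem(\geq2))$. This map is generically surjective, so
$\HH^2=0$. The stack of such pairs thus has local dimension
$\dim\Bun-\gamma(s)\leq D'$.

The invariants of a section of $E(\liem)$ are constant on $X$. So the
semisimple part of a non-nilpotent section reduces $E$ to one of finitely many
reductive subgroups, each of codimension at least $\kappa+1$. Such bundles
also form a family of dimension at most $D'$.

Hence the locus $\Bun_j$ where $h^0(E(\liem))=j\geq1$ has dimension at most
$D'$. If $j>r$, the nilpotent sections of each of its bundles form a cone of
dimension at least $j-r$, so $\dim\Bun_j+j-r\leq D'$. In all cases
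$\dim\Bun_j+j\leq D'+r$. The lemma follows, since
$h^0(E(\liem)\otimes K)=(g-1)\dim\liem+j$ on $\Bun_j$.
\end{proof}

\begin{theorem}
Let $G$ be $\SU^*(2n)$ with $n\geq3$, $\Spin(1,n)$ with $n\geq5$,
$F_4^{-20}$, $E_6^{-26}$, or a simply connected complex simple group. Let
$g\geq\kappa+r+3$ and $c=c(H)$. Then $(\Hom(\pi,G),\Hom(\pi,H))$ is
$(2c-1)$-connected, and its relative homotopy group in degree $2c$ is
infinite.
\end{theorem}
\begin{proof}
The stratum given by a maximal parabolic subgroup $P$ and a degree $d\geq1$
has codimension $(g-1)\dim(H^\CC/P)+\iota d$, where the Fano index $\iota$ is
at most $\dim(H^\CC/P)+1$. Thus
\begin{equation}\label{eq:large}
c\leq\kappa(g-1)+\kappa+1<(\kappa+1)(g-1)-r .
\end{equation}
In particular, a stratum $\mathcal S$ of codimension $c$ comes from a maximal
parabolic subgroup $P$ and $d=1$. By Lemma \ref{lem:jump} and
\eqref{eq:large}, $\dim(R\setminus R^\circ)\leq D-c$.

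The proof of Proposition \ref{prop:morse} uses its hypothesis only at points
$z$ of the centres $Z$, and we check it there. By \S\ref{sec:def}, the
attracting set $Y$ is cut out at $z$ in $(T_zR)_{\leq0}$ by
$\sum_{k\leq0}\dim\HH^2_k$ equations. So $S$ has dimension at least $D-I$, and
hence $I\geq c$. If $z$ is obstructed, then $\xi$ is nilpotent and $\ad\xi$
has constant rank, so all values of $\xi$ lie in one orbit. Then $Q^+$ is an
extension of $E(\lieh/\lieh(\geq0))$ by $E(\liem(\geq2))$, and
$b(E,\varphi)=2\gamma(\xi)\geq2c$ by Lemma \ref{lem:gamma}. This proves that
the pair is $(2c-1)$-connected.

For the last claim, take a non-zero triple $(e,h,f)$ as above, with $h$
dominant. The bundle $E$ induced from $K^{1/2}$ by the cocharacter $h$, with
Higgs field $f$, is polystable \cite{Hi1}. Since $H$ is simple, every
fundamental weight is positive on $h$. So $E$ has a $P$-reduction of degree at
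least $1$, and therefore a generalized $P$-reduction, in Drinfeld's sense, of
degree $1$. Honest reductions are dense among generalized ones
\cite[\S1.3]{BG}, and a general $P$-bundle of degree $1$ lies over
$\mathcal S$. Hence $E$ belongs to the closure $\overline{\mathcal S}$.

The preimage of $\overline{\mathcal S}$ in $R$ is thus non-empty. As $\Bun$ is
smooth, it has dimension at least $D-c$. By Lemma \ref{lem:jump} and
\eqref{eq:large}, it contains a point with $H^0(E(\liem))=0$. The map
$R\to\Bun$ is open there, so there is such a point over $\mathcal S$ itself.
Near it the Higgs fields form a vector bundle over $\A$, and a transversal
disc lifts. Lemma \ref{lem:disc} completes the proof.
\end{proof}

\end{document}
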